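\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Schottky presentations and fundamental polyhedra]{Schottky presentations and fundamental polyhedra for $\Theta$-positive representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newtheoremstyle{TheoremNum}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{TheoremNum}
\newtheorem{thmn}{Theorem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\RP}[1]{\mathbb{RP}^{#1}}
\newcommand{\Sp}{\mathrm{Sp}(2n,\bR)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
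\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Gap}{Gap}

\begin{document}
\begin{abstract}
We extend the Schottky description of maximal representations to all $\Theta$-positive representations, including those of closed surface groups. On a punctured surface, every choice of flags fixed by the peripheral elements gives a presentation; to show this we prove the ``positive is generic'' conjecture of Flamm, Tholozan, Wang and Zhang. We then construct semialgebraic halfspaces in every flag manifold with a balanced thickening, and use them to build finite-sided fundamental domains.
\end{abstract}

\maketitle

\section{Introduction}
A Fuchsian Schottky group is given by finitely many disjoint geodesics in the hyperbolic plane and by isometries pairing them. The cyclic order of the endpoints guarantees two things: the group is the holonomy of a hyperbolic surface, and removing one halfplane for each geodesic leaves a fundamental domain. For a closed surface the geodesics have to cross, and the same conclusions come from Poincar\'e's polygon theorem.

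Burelle and Treib moved the Schottky picture to higher rank. In \cite{BT1} they showed that a representation of the fundamental group of a surface with boundary into a Hermitian Lie group is maximal \cite{BIW} exactly when it pairs cyclically ordered intervals in the Shilov boundary. For $\Sp$ and intervals with disjoint closures, they obtained a fundamental domain in $\RP{2n-1}$ bounded by quadrics. In \cite{BT2} they treated the positive representations of Fock and Goncharov \cite{FG} into $\mathrm{PSL}(n,\bR)$, with fundamental domains in $\RP{2k-1}$ and $S^{4k+2}$ in the purely hyperbolic case.

Both families are instances of $\Theta$-positivity \cite{GW,GLW}, which also covers the groups $\mathrm{SO}(p,q)$ and an exceptional family. Our main theorem holds in this generality, and for closed surfaces as well. A Schottky presentation is a finite positive tuple of flags, indexed by the endpoints of the geodesics bounding a model polygon, and compatible with the side pairings.

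\begin{thmn}[\ref{Thm:main}]
Let $\Sigma$ be a closed or punctured oriented surface of finite type with $\chi(\Sigma)<0$, and let $G$ have a $\Theta$-positive structure. A representation $\rho:\pi_1(\Sigma)\to G$ is $\Theta$-positive if and only if it admits a Schottky presentation. If $\Sigma$ is punctured and $\rho$ is positive, then every choice of a fixed flag for the holonomy around each puncture gives a presentation.
\end{thmn}

For punctured surfaces, the equivalence is essentially contained in the theory of framed representations \cite{GRW,FTWZ}. For closed surfaces, Flamm, Tholozan, Wang and Zhang \cite{FTWZ} have a different finite criterion, obtained by cutting along a curve. They prove the last assertion under a hypothesis which they call the PG-condition. They verify it for Shilov boundaries and, using \cite{SSS}, for the complete flags of the split groups of types $A$, $B$, $C$ and $G_2$, and they conjecture that it always holds \cite[\S1.6]{FTWZ}. We prove their conjecture.

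\begin{thmn}[\ref{Thm:PG}]
There is a constant $\kappa$, depending only on $G$ and $\Theta$, such that every flag is transverse to all but at most $\kappa$ entries of any positive tuple.
\end{thmn}

An Anosov representation has cocompact domains of discontinuity in many flag manifolds \cite{GW12}, one for each \emph{balanced thickening} \cite{KLP}. The halfspaces of \cite{BT1,BT2} are specific to projective spaces and spheres. We show in Theorem \ref{Thm:half} that a thickening, in any flag manifold, has an equivariant system of semialgebraic halfspaces if and only if it is balanced. This gives the following application, in which $\Lambda$ is the closure of the image of the limit curve.

\begin{thmn}[\ref{Thm:dod}]
Let $\rho$ be $\Theta$-positive, and let $\Th$ be a balanced thickening in a flag manifold $X$ of $G$. Assume that $\Sigma$ is closed, or that each peripheral element has unipotent or $\Theta$-proximal image, or that the positive structure is the Hermitian one. Then the action on $X\setminus\Th(\Lambda)$ has a fundamental domain obtained by removing $m$ halfspaces, where $m=4-4\chi(\Sigma)$ if $\Sigma$ is closed and $m=2-2\chi(\Sigma)$ otherwise.
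\end{thmn}

In particular, \emph{every} maximal representation into $\Sp$, Anosov or not, has a fundamental domain in $\RP{2n-1}$ bounded by finitely many quadrics. For the representations not covered by Theorem \ref{Thm:dod}, our polyhedra still tile an invariant open set, but it can be smaller. We show by an example in $\mathrm{PGL}(3,\bR)$ that no choice of intervals avoids this. The boundaries of our halfspaces are semialgebraic topological hypersurfaces, and we do not claim that they are smooth.

Section \ref{Sec:intervals} collects what we need about intervals in flag manifolds, and section \ref{Sec:PG} proves Theorem \ref{Thm:PG}. In section \ref{Sec:Schottky} we define Schottky presentations and prove the main theorem. Halfspaces are constructed in section \ref{Sec:half} and fundamental domains in section \ref{Sec:domains}.

\section{Intervals in flag manifolds}\label{Sec:intervals}
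Only actions on flag manifolds will matter, so we take $G$ to be the group of real points of a connected adjoint semisimple algebraic group with a $\Theta$-positive structure. Let $\F=G/P_\Theta$, and let $\Omega_z\subset\F$ be the set of flags transverse to $z$. Let $x_\infty$ be the flag fixed by $P_\Theta$, let $x_0\in\Omega_{x_\infty}$, and let $L$ be the stabilizer of the pair. The unipotent radical $U$ of $P_\Theta$ acts simply transitively on $\Omega_{x_\infty}$.

We recall the following from \cite{GW}. The Lie algebra of $U$ is generated by $L$-invariant subspaces $\fu_\alpha$, $\alpha\in\Theta$, and abelianization gives $L$-equivariant homomorphisms $\pi_\alpha:U\to\fu_\alpha$. Each $\fu_\alpha$ is a Euclidean Jordan algebra, with open symmetric cone $c_\alpha$. The positive semigroup $N\subset U$ is open, semialgebraic and homeomorphic to a Euclidean space. It satisfies $\pi_\alpha(N)=c_\alpha$, and $Nx_0$ is a connected component of $\Omega_{x_0}\cap\Omega_{x_\infty}$. The central involution $\sigma\in L$ which acts by $-1$ on every $\fu_\alpha$ conjugates $N$ to $N^{-1}$.

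\begin{Def}
An \emph{interval} is a triple $d=(a,b,V)=g(x_0,x_\infty,Nx_0)$ with $g\in G$. The set $V$ is its \emph{diamond}. Its \emph{opposite} is the interval $-d=(b,a,V^*)$, where $V^*=gN^{-1}x_0$.
\end{Def}
Intervals form a homogeneous space of $G$ which finitely covers the space of transverse pairs. Every flag of $V$ is transverse to every flag of $V^*$.

\begin{Def}
A tuple of at least three flags is \emph{positive} if it is a $G$-translate of $(x_\infty,x_0,u_1x_0,\dots,u_1\cdots u_kx_0)$ with $u_i\in N$. A map from a subset of $S^1$ or $\bR$ to $\F$ is \emph{positive} if it sends cyclically ordered tuples to positive tuples.
\end{Def}

We use these standard properties \cite{GW,GLW}.
\begin{itemize}
\item[(P1)] Positivity is preserved by cyclic permutation, reversal and passing to subtuples. It is an open and closed condition on pairwise transverse tuples.
\item[(P2)] Two entries $a,b$ of a positive tuple determine an interval $d(a,b)=(a,b,V(a,b))$. Its diamond contains the entries met when going from $a$ to $b$, and the opposite diamond contains the other entries different from $a,b$. Any third entry determines this interval, and it depends continuously on the tuple.
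\item[(P3)] If $a,b$ are consecutive, inserting a flag of $V(a,b)$ between them gives a positive tuple.
\item[(P4)] If $(a,a',b',b)$ is positive, then $\overline{V(a',b')}\subset V(a,b)$.
\item[(P5)] Every interval is of the form $d(c(0),c(\infty))$ for a \emph{positive circle} $c:\RP{1}\to\F$. This is a continuous positive map, equivariant for a homomorphism $\mathrm{SL}(2,\bR)\to G$ which sends the positive diagonal matrices into the center of the stabilizer of $(c(0),c(\infty))$.
\end{itemize}

\begin{Lem}\label{Lem:glue}
If two positive tuples $(a,x_1,\dots,x_k,b)$ and $(b,y_1,\dots,y_l,a)$ define the same interval $d(a,b)$, then $(a,x_1,\dots,x_k,b,y_1,\dots,y_l)$ is positive.
\end{Lem}
\begin{proof}
Insert $x_1,x_2,\dots$ in turn into the second tuple, using (P3). The diamond $V(x_j,b)$ is determined by the triple $(a,x_j,b)$, so it contains $x_{j+1}$.
\end{proof}

\begin{Def}
We write $d'<d$ if $d=d(a,b)$ and $d'=d(a',b')$ for a positive quadruple $(a,a',b',b)$. We write $d'\le d$ if $(d',d)$ is a limit of such pairs.
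\end{Def}
The relation $<$ is open, semialgebraic and, by Lemma \ref{Lem:glue}, transitive. Taking opposites reverses both relations. For a positive triple $(a,b',b)$ we have $d(a,b')\le d(a,b)$, as one sees by inserting a flag which tends to $a$ along a positive circle.

\begin{Def}
Intervals $(a_n,b_n,V_n)$ \emph{shrink} to $z$ if $a_n\to z$, $b_n\to z$, and some $y_0\in\Omega_z$ lies in every $V_n^*$.
\end{Def}

\begin{Lem}\label{Lem:shrink}
If $(a_n,b_n,V_n)$ shrinks to $z$, then each $y\in\Omega_z$ lies in $V_n^*$ for all large $n$.
\end{Lem}
\begin{proof}
Join $y_0$ to $y$ by a path in $\Omega_z$. For large $n$ the path lies in $\Omega_{a_n}\cap\Omega_{b_n}$, hence in its component $V_n^*$.
\end{proof}

The next lemma is a form of the proximality of positive elements; see \cite{GW2}.
\begin{Lem}\label{Lem:contract}
If $d=(a,b,V)$ and $gd<d$, then $g^nd$ shrinks to a point of $V$.
\end{Lem}
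\begin{proof}
By (P4) and Brouwer's theorem, $g$ fixes a point $z\in V$ and a point $y\in V^*$. By (P3), the tuple $(a,ga,z,gb,b,y)$ is positive. We may therefore assume that $(y,z,gb,b)=(x_\infty,x_0,u_1x_0,u_1u_2x_0)$ with $u_i\in N$. Then $g\in L$. Since $b$ and $gb$ lie in the component $Nx_0$, the element $g$ normalizes $N$ and preserves each $c_\alpha$.

The vector $v=\pi_\alpha(u_1u_2)\in c_\alpha$ satisfies $v-gv=\pi_\alpha(u_2)\in c_\alpha$. Hence $\lambda v-gv\in c_\alpha$ for some $0<\lambda<1$, and so $0\le g^nv\le\lambda^nv$ in the order defined by $c_\alpha$. As $v$ is interior to the cone, $g^n\to0$ on $\fu_\alpha$. These spaces generate the Lie algebra of $U$, so $g^n$ contracts $\Omega_y$ to $z$. Thus $g^na,g^nb\to z$, and $y\in g^nV^*$ for all $n$.
\end{proof}

\section{Positive is generic}\label{Sec:PG}
We bound the number of points where a positive curve fails to be transverse to a flag. The method is a Rolle-type induction, in which the flag moves one panel at a time.

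\begin{Lem}\label{Lem:curve}
Let $c$ be a continuous positive map on an open interval of $\bR$, and let $y$ be transverse to every $c(t)$. Then $y\in V(c(t),c(s))$ for all $s<t$. Moreover, we can write $y=hx_\infty$ and $c(t)=hu(t)x_0$, with $h\in G$ and $u(t)\in U$, so that $u(s)^{-1}u(t)\in N$ for all $s<t$.
\end{Lem}
\begin{proof}
The intervals $d(c(t_0-\epsilon),c(t_0+\epsilon))$ shrink to $c(t_0)$, so Lemma \ref{Lem:shrink} gives the first claim for one pair $s<t$. The set of all pairs $s<t$ is connected, and $y$ stays transverse to $c(s)$ and $c(t)$. The claim therefore holds for all pairs.

In particular $(y,c(s),c(t))$ is positive. Choose $h$ so that $u(s)^{-1}u(t)\in N$ for one pair. As the pair varies, $u(s)^{-1}u(t)x_0$ moves continuously in $\Omega_{x_0}\cap\Omega_{x_\infty}$, so it stays in $Nx_0$.
\end{proof}

An \emph{$\alpha$-panel} is a fiber of $\F\to G/P_{\Theta\setminus\{\alpha\}}$. The $\alpha$-panel of $x_\infty$ is the Shilov boundary, possibly $\RP{1}$, of a tube type factor of the Levi subgroup of $P_{\Theta\setminus\{\alpha\}}$ \cite{GW}. Its points which are opposite to $x_\infty$ within the panel are parametrized by $\fu_\alpha$. Let $y'$ be the point with parameter $v_0$. The kernel of $\pi_\alpha$ is the unipotent radical of $P_{\Theta\setminus\{\alpha\}}$, so it fixes $y'$. Hence, for $u\in U$,
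\begin{equation}\label{Eq:det}
ux_0\in\Omega_{y'}\iff\exp(\pi_\alpha(u))x_0\in\Omega_{y'}\iff\det(\pi_\alpha(u)-v_0)\neq0.
\end{equation}
The second equivalence is the transversality criterion in the Shilov boundary, with $\det$ the Jordan determinant \cite{FK}.

\begin{Thm}\label{Thm:PG}
There is a constant $\kappa$, depending only on $G$ and $\Theta$, such that every flag is transverse to all but at most $\kappa$ entries of any positive tuple.
\end{Thm}
\begin{proof}
Call two flags \emph{neighbors} if they are opposite within a common panel. Two points of a panel have a common neighbor, and the groups $P_{\Theta\setminus\{\alpha\}}$ generate $G$. So any two flags are joined by a chain of neighbors. Since $G$ has finitely many orbits on $\F\times\F$, some fixed number $l$ of steps always suffices. Let $k$ be the largest rank of the Jordan algebras $\fu_\alpha$. We show that $\kappa=(1+k)^l$ works.

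Given a positive tuple, join each entry to the next by an arc of a positive circle in their diamond. By Lemma \ref{Lem:glue}, this gives a continuous positive loop $c:S^1\to\F$. Put
\[Z(y)=\{t\in S^1 \mid c(t)\notin\Omega_y\}.\]
If $y$ lies on the loop, then $|Z(y)|=1$. It is thus enough to prove the following: if $|Z(y)|\le n$ with $n\ge1$, and $y'$ is a neighbor of $y$, then $|Z(y')|\le(1+k)n$.

Remove from $S^1$ a set of $n$ points containing $Z(y)$, and apply Lemma \ref{Lem:curve} on one of the $n$ remaining arcs. After translating by $h^{-1}$, we have $y=x_\infty$, and $y'$ has a parameter $v_0$ in some $\fu_\alpha$. The curve $v(t)=\pi_\alpha(u(t))-v_0$ satisfies $v(t)-v(s)\in c_\alpha$ for $s<t$. By the min-max principle, its eigenvalues are strictly increasing in $t$, so each vanishes at most once. By \eqref{Eq:det}, the arc contains at most $k$ points of $Z(y')$. Hence $|Z(y')|\le n+kn$.
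\end{proof}

\begin{Rem}
With $\kappa$ fixed, the theorem is a first order statement. It therefore holds over every real closed field, which is the setting of \cite{FTWZ}.
\end{Rem}

\section{Generalized Schottky groups}\label{Sec:Schottky}
\subsection{Schottky presentations}
Let $\Sigma$ be an oriented surface of finite type with $\chi=\chi(\Sigma)<0$. We realize $\Gamma=\pi_1(\Sigma)$ as a lattice in $\mathrm{PSL}(2,\bR)$ with a fundamental polygon $\Pi$ of the following kind.
\begin{itemize}
\item If $\Sigma$ is punctured, $\Pi$ is an ideal polygon with $m=2-2\chi$ sides.
\item If $\Sigma$ is closed, $\Pi$ is the regular right-angled polygon with $m=4-4\chi$ sides of Adler and Flatto \cite{AF}.
\end{itemize}
The translates of $\Pi$ are called \emph{tiles}. In both cases the union of their sides is a locally finite union of complete geodesics, the \emph{geodesics of the tiling}, and two of these can only cross at a right angle. In the closed case they project to closed geodesics, so no two of them share an endpoint.

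Each geodesic of the tiling bounds two open arcs $I,-I\subset S^1$, which we call \emph{Schottky arcs}. Let $I_i=(a_i,b_i)$, $1\le i\le m$, be the arcs cut off by the sides of $\Pi$, and let $E$ be the set of their endpoints. Let $\gamma_i\Pi$ be the tile across the $i$-th side. Then $\gamma_i(-I_{\bar\imath})=I_i$, where $\bar\imath$ is the side paired with $i$.

\begin{Def}
A \emph{Schottky presentation} of $\rho:\Gamma\to G$ is a positive map $\xi_0:E\to\F$ such that, with $J_i=d(\xi_0(a_i),\xi_0(b_i))$, the following hold for all $i$:
\begin{enumerate}
\item[(a)] $\rho(\gamma_i)\xi_0(e)=\xi_0(\gamma_ie)$ whenever $e$ and $\gamma_ie$ belong to $E$;
\item[(b)] $\rho(\gamma_i)(-J_{\bar\imath})=J_i$.
\end{enumerate}
\end{Def}
In the punctured case, (a) follows from (b), and this is the definition of \cite{BT1} with diamonds in place of intervals of a partial cyclic order.

\begin{Prop}\label{Prop:extend}
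A Schottky presentation extends to a $\rho$-equivariant positive map $\Gamma E\to\F$.
\end{Prop}
\begin{proof}
For a union of tiles $C$, let $E(C)$ be the set of endpoints of the geodesics of the tiling which meet $C$. Any two tiles $T$ with $e\in E(T)$ are joined by a chain of adjacent tiles with the same property. The chain runs around the cusp $e$, or along the geodesic ending at $e$. So by (a), the formula $\xi_0(\gamma e)=\rho(\gamma)\xi_0(e)$ gives a well defined extension.

A finite set of tiles lies in a finite convex union of tiles, namely the intersection of the halfplanes of the tiling which contain it. It therefore suffices to prove that $\xi_0$ is positive on $E(C)$ for every finite convex union $C$. We use induction on the number of tiles, the case of one tile being the hypothesis.

If $C$ has several tiles, a geodesic $\ell$ of the tiling, with arcs $\pm I$, cuts it into smaller convex unions $C_\pm$. A geodesic of the tiling which meets $C$ and crosses $\ell$ must cross it inside $C$. Indeed, crossings occur only in the closed case, and there $C$ lies between the perpendiculars to $\ell$ at the ends of $\ell\cap C$. Hence
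\[E(C)=\big(E(C_+)\cap\overline{I}\big)\cup\big(E(C_-)\cap\overline{-I}\big).\]
By induction, $\xi_0$ is positive on both sets. The intervals which they attach to $I$ can be computed from two tiles adjacent across $\ell$, so they agree by (b). Lemma \ref{Lem:glue} finishes the proof.
\end{proof}

\subsection{Limit curves}
Following \cite{GLW,FTWZ}, we call $\rho$ \emph{$\Theta$-positive} if there is a $\rho$-equivariant positive map from a nonempty $\Gamma$-invariant subset of $S^1$ to $\F$. We use the following result.

\begin{Thm}[{\cite[Theorem C]{FTWZ}}]\label{Thm:FTWZ}
If $\rho$ is $\Theta$-positive, there are equivariant positive maps $\xi^-,\xi^+:S^1\to\F$, respectively left and right continuous, which agree outside the cusps of $\Gamma$.
\end{Thm}
We write $\xi=\xi^-$. Then $\xi^\pm(t)$ are the one-sided limits of $\xi$ at $t$, and the closure of the image of $\xi$ is $\Lambda=\xi^-(S^1)\cup\xi^+(S^1)$. Define
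\[\Gap(t)=\bigcap_{(a,b)\ni t}V(\xi(a),\xi(b)).\]
By (P4), this set contains $\xi^\pm(t)$.

\begin{Lem}\label{Lem:gap}
If $t_1,\dots,t_k$ are cyclically ordered and $z_i\in\Gap(t_i)$, then $(z_1,\dots,z_k)$ is positive.
\end{Lem}
\begin{proof}
Choose arcs $(s_i,s_i')\ni t_i$ with disjoint closures. Insert the $z_i$ into the tuple $(\xi(s_1),\xi(s_1'),\dots,\xi(s_k),\xi(s_k'))$ using (P3).
\end{proof}

\begin{Lem}\label{Lem:fixed}
Let $\gamma$ generate the stabilizer of a cusp $p$. Every flag $z$ fixed by $\rho(\gamma)$ lies in $\Gap(p)$.
\end{Lem}
\begin{proof}
Take $q\neq p$, and assume that $\gamma$ moves $q$ counterclockwise in $S^1\setminus\{p\}$. Join $\xi(q)$ to $\xi(\gamma q)$ by an arc of a positive circle in their diamond. By Lemma \ref{Lem:glue}, its translates form a continuous positive map $c:\bR\to\F$ with $c(t+1)=\rho(\gamma)c(t)$. The set of $t$ with $c(t)\notin\Omega_z$ is periodic, and it is finite by Theorem \ref{Thm:PG}. So it is empty, and Lemma \ref{Lem:curve} gives $z\in V(\xi(\gamma^nq),\xi(\gamma^{-n}q))$ for all $n\geq1$. The arcs $(\gamma^nq,\gamma^{-n}q)$ form a neighborhood basis of $p$, so we conclude by (P4).
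\end{proof}

\begin{Thm}\label{Thm:main}
A representation $\rho:\Gamma\to G$ is $\Theta$-positive if and only if it admits a Schottky presentation. If $\Sigma$ is punctured and $\rho$ is positive, then every choice of a fixed flag for the holonomy around each puncture gives a presentation.
\end{Thm}
\begin{proof}
A presentation makes $\rho$ positive by Proposition \ref{Prop:extend}. Conversely, an equivariant positive map defined on $\Gamma E$ restricts to a presentation, and Theorem \ref{Thm:FTWZ} provides such a map. Finally, in the punctured case $\Gamma E$ is the set of cusps. A choice of fixed flags defines an equivariant map on it, which is positive by Lemmas \ref{Lem:gap} and \ref{Lem:fixed}.
\end{proof}

\section{Halfspaces}\label{Sec:half}
Let $X$ be any flag manifold of $G$.

\begin{Def}
A \emph{thickening} is a closed $G$-invariant subset of $\F\times X$. We write $\Th(z)\subset X$ for its fiber over $z$, and $\Th(Y)=\bigcup_{z\in Y}\Th(z)$. It is \emph{balanced} if it is
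\begin{itemize}
\item \emph{slim}: $\Th(z)\cap\Th(y)=\emptyset$ whenever $y\in\Omega_z$;
\item \emph{fat}: $X=\Th(z)\cup\Th(\Omega_z)$ for every $z$.
\end{itemize}
\end{Def}
Under the Bruhat decomposition, these are the balanced ideals of \cite{KLP}. A thickening is a finite union of orbits, so it is semialgebraic.

The natural candidate for the halfspace of $(a,b,V)$ is $\Th(V)$, which is what \cite{BT1} uses. In general it is too small.

\begin{Ex}\label{Ex:SL3}
Let $G=\mathrm{PGL}(3,\bR)$, and let $X=\F$ be the space of incident pairs $(v,\ell)$ of a point and a line in $\RP{2}$. Taking for $\Th(v,\ell)$ the flags with point $v$ or line $\ell$ defines a balanced thickening. In suitable coordinates, a diamond $V$ consists of the flags where $v$ has signs $(+,+,+)$ and $\ell$ has signs $(+,-,+)$. For $V^*$ the two patterns are exchanged. The flag $v=(1,2,-1)$, $\ell=(1,-1,-1)$ has a neighborhood disjoint from $\Th(V)\cup\Th(V^*)$.
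\end{Ex}

We have to divide the remaining region equivariantly, and in a way which respects nesting. The idea is to compare the future of a point with its past, as in Geroch's time functions \cite{Ger}. To stay semialgebraic, we replace volume by the lexicographic order of Ramakrishnan and Steinhorn \cite{RS}.

\begin{Lem}\label{Lem:lex}
The semialgebraic subsets of $\bR^n$ carry a total order $\sqsubseteq$ which extends inclusion, such that for every semialgebraic family $(B_p)$ the relation $B_p\sqsubseteq B_q$ is semialgebraic in $(p,q)$.
\end{Lem}
\begin{proof}
For $n=0$, use inclusion. For $n>0$, let $B^t\subset\bR^{n-1}$ be the slice of $B$ with first coordinate $t$. Declare $B\sqsubset C$ if there is $t$ such that $B^t\sqsubset C^t$, and $B^s\sqsubseteq C^s$ for all $s<t$. This relation is irreflexive and extends proper inclusion. It is transitive, because the smaller of two witnesses $t$ is a witness for the composite. It is semialgebraic in families by induction and the Tarski--Seidenberg theorem.

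If $B\ne C$, the sets $\{t\mid B^t\sqsubset C^t\}$ and $\{t\mid C^t\sqsubset B^t\}$ are disjoint finite unions of points and intervals, not both empty. One of them has an element preceding all elements of the other, so $B$ and $C$ are comparable.
\end{proof}

\begin{Thm}\label{Thm:half}
A thickening is balanced if and only if there is a $G$-equivariant assignment of an open semialgebraic \emph{halfspace} $\cH(d)\subset X$ to each interval $d=(a,b,V)$ such that:
\begin{itemize}
\item[(H1)] $\cH(-d)=X\setminus\overline{\cH(d)}$;
\item[(H2)] $d'<d$ implies $\overline{\cH(d')}\subset\cH(d)$, and $d'\le d$ implies $\cH(d')\subset\cH(d)$;
\item[(H3)] $\Th(V)\subset\cH(d)$;
\item[(H4)] if $d_n$ shrinks to $z$, then $\bigcap_n\overline{\cH(d_n)}\subset\Th(z)$.
\end{itemize}
The boundary of a halfspace is a compact topological hypersurface.
\end{Thm}
\begin{proof}
Assume that $\Th$ is balanced. Fix $d=(a,b,V)$ and $r\in G$ with $rd=-d$. The set
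\[S=\{g\in G\mid gd<d\}\]
is an open semialgebraic semigroup with $rSr^{-1}=S^{-1}$. It is invariant under multiplication on both sides by the stabilizer $L_d$ of $d$. The element $r$ normalizes $L_d$, and $r^2\in L_d$. Write $d=d(c(-1),c(1))$ for a positive circle $c$, and let $\phi_t$ be the diagonal flow attracting to $c(0)$. Then $\phi_t\in S$ for $t>0$, so $1\in\overline S$.

Put $A=\Th(V)$, $A^*=\Th(V^*)=rA$ and $M=X\setminus(A\cup A^*)$. The sets $A$ and $A^*$ are open because $G$ is transitive on $X$, and disjoint by slimness. We have $SA\subset A$ and $S^{-1}A^*\subset A^*$. Fatness and Lemma \ref{Lem:shrink} give:
\begin{equation}\label{Eq:fat}
\text{if $(a_n,b_n,V_n)$ shrinks to $z$, then } X\setminus\textstyle\bigcup_n\Th(V_n^*)\subset\Th(z).
\end{equation}

\emph{Step 1: no element of $S$ fixes a point of $M$.} Let $g\in S$ fix $x\notin A^*$. Then $x\notin\Th(g^nV^*)$ for all $n$. By Lemma \ref{Lem:contract} and \eqref{Eq:fat}, $x\in\Th(z)$ for some $z\in V$, so $x\in A$.

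\emph{Step 2: dividing $M$.} Embed $X$ semialgebraically in some $\bR^n$, and use Lemma \ref{Lem:lex} to define
\[H=A\cup\{x\in M\mid Sx\sqsubset Srx\},\qquad T=\{x\in M\mid Sx=Srx\}.\]
These sets are semialgebraic and $L_d$-invariant, and $X$ is the disjoint union of $H$, $T$ and $rH$. We claim that
\begin{equation}\label{Eq:up}
S(H\cup T)\subset H.
\end{equation}
Let $x\in H\cup T$ and $g\in S$. Then $gx\notin A^*$, so we may assume that $gx\in M$, and hence that $x\in M$. By Step 1, $gx$ belongs to $Sx$ but not to $Sgx$, so $Sgx\subsetneq Sx$. Also $rx=(rg^{-1}r^{-1})rgx\in Srgx$, so $Srx\subset Srgx$. Therefore
\[Sgx\sqsubset Sx\sqsubseteq Srx\sqsubseteq Srgx,\]
which proves \eqref{Eq:up}.

\emph{Step 3: the halfspace.} Let $\cH$ be the interior of $H$. It is $L_d$-invariant, so we can set $\cH(gd)=g\cH$. Property (H3) holds because $A$ is open.

Since $S$ is open, \eqref{Eq:up} gives $S(H\cup T)\subset\cH$. Letting $g\in S$ tend to $1$, we get $H\cup T\subset\overline\cH$. So the open set $X\setminus\overline\cH$ lies in $rH$, hence in $r\cH$. Conversely, $r\cH$ is open and disjoint from $\cH$. This proves (H1).

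If $x\in\overline\cH$ and $g\in S$, then the neighborhood $S^{-1}gx$ of $x$ meets $\cH$, so $gx\in S\cH\subset\cH$. This is the first part of (H2). It follows that $g\overline\cH\subset\overline\cH$ for $g\in\overline S$. By (H1), applied to $d$ and $-d$, the set $\cH$ is the interior of its closure. So $g\cH\subset\cH$, which is the second part.

By (H1) and (H3), $\overline{\cH(d_n)}$ is disjoint from $\Th(V_n^*)$. So \eqref{Eq:fat} gives (H4).

For $x\in\partial\cH$, properties (H1) and (H2) show that $\phi_tx$ lies in $\cH$ for $t>0$ and in $r\cH$ for $t<0$. In a small flow box around $x$, each flow line thus meets the closed set $\partial\cH$ exactly once. So $\partial\cH$ is locally the graph of a continuous function.

\emph{The converse.} Suppose that halfspaces exist. Two transverse flags lie in opposite diamonds by (P5), so (H1) and (H3) give slimness. Now let $z\in\F$ and $x\in X$. Choose an apartment containing both, and let $y$ be opposite to $z$ in it. Take $c$, $d$ and $\phi_t$ as above with $c(0)=z$ and $c(\infty)=y$. The flow is central in the stabilizer of $(z,y)$, so it fixes $x$. By (H2), $x\notin\partial\cH(d)$. So $x$ lies in $\cH(\phi_td)$ for all $t$, or in $\cH(-\phi_td)$ for all $t$. By (H4), $x\in\Th(z)\cup\Th(y)$.
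\end{proof}

\begin{Ex}\label{Ex:Sp}
For $\Sp$, let $\F$ be the space of Lagrangians, $X=\RP{2n-1}$ and $\Th(z)=\mathbb P(z)$. By \cite{BT1}, $\Th(V)$ and $\Th(V^*)$ are the two sides of a quadric. Then (H1) and (H3) force $\cH(d)=\Th(V)$, and we recover the halfspaces of that paper.
\end{Ex}

\section{Fundamental domains}\label{Sec:domains}
Fix a positive representation $\rho$, a balanced thickening in $X$, and a system of halfspaces. A \emph{fundamental domain} for an invariant open set is a relatively closed subset whose translates have disjoint interiors and form a locally finite cover. Its existence implies that the action is properly discontinuous.

\subsection{Polyhedra}
\begin{Def}
A \emph{labeling} is a $\rho$-equivariant map $I\mapsto d_I$ from Schottky arcs to intervals such that $d_{-I}=-d_I$, and $d_I\le d_J$ whenever $I\subset J$. We write $\cH_I=\cH(d_I)$. The \emph{polyhedron} of the labeling is
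\[D=X\setminus(\cH_{I_1}\cup\dots\cup\cH_{I_m}).\]
\end{Def}
By Proposition \ref{Prop:extend}, every Schottky presentation defines a labeling.

For a tile $T$, let $\cI(T)$ be the set of Schottky arcs whose halfplane does not contain $T$. Let $K\subset X$ be the set of points all of whose neighborhoods meet $\cH_I$ for infinitely many $I\in\cI(\Pi)$. It is closed. It is also invariant, since $\cI(\Pi)$ and $\cI(\gamma\Pi)$ differ by a finite set.

\begin{Prop}\label{Prop:tile}
For any labeling, $D\setminus K$ is a fundamental domain for $X\setminus K$.
\end{Prop}
\begin{proof}
We first show that every $I\in\cI(T)$ lies in an arc cut off by a side of $T$. We may assume that the geodesic $\ell$ of $I$ does not meet $T$. The perpendicular from an interior point of $T$ to $\ell$ leaves $T$ through a side. The geodesic of this side cannot cross $\ell$, since two perpendiculars to $\ell$ are disjoint. So it separates $T$ from $\ell$, as required. By (H2), for $T=\gamma\Pi$ we obtain
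\[D_T:=\rho(\gamma)D=X\setminus\bigcup_{I\in\cI(T)}\cH_I.\]

If $T\neq T'$, there is $I\in\cI(T)$ with $-I\in\cI(T')$. Then $D_T\cap D_{T'}\subset\partial\cH_I$, so the interiors are disjoint.

Let $x\notin K$. For each tile $T$, the number of $I\in\cI(T)$ with $x\in\cH_I$ is finite. Choose $T$ minimizing it. If it were nonzero, we would have $x\in\cH_I$ for an arc $I$ cut off by a side of $T$. Crossing this side replaces $I$ by $-I$ in $\cI(T)$ and lowers the number, a contradiction. So $x\in D_T$.

Finally, let $O$ be an open set meeting $\cH_I$ for only finitely many $I\in\cI(\Pi)$, and suppose that $D_T$ meets $O$. For $I\in\cI(\Pi)\setminus\cI(T)$ we have $D_T\subset\overline{\cH_I}$, so $I$ is one of these finitely many arcs. Since $\cI(\Pi)\setminus\cI(T)$ determines $T$, the cover is locally finite.
\end{proof}

\subsection{The domain of discontinuity}
We now look for a labeling with $K=\Th(\Lambda)$. At a cusp where $\xi$ jumps, the endpoints of the intervals have to be spread across the gap.

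\begin{Lem}\label{Lem:mu}
Let $p$ be a cusp and $z^\pm=\xi^\pm(p)$. Assume that $z^-$ and $z^+$ are equal, or transverse, or that $\F$ is the Shilov boundary of a tube type domain. Then there are flags $\mu(p,q)\in\Gap(p)$, for $q\ne p$, defined by a $G$-equivariant function of $(z^-,z^+,\xi(q))$, such that:
\begin{enumerate}
\item $\mu(p,q)\to z^+$ as $q\to p$ from the right, and $\mu(p,q)\to z^-$ as $q\to p$ from the left;
\item if $p,q,q'$ are cyclically ordered, $w\in\Gap(q)$ and $w'\in\Gap(q')$, then
\[d(\mu(p,q),w)\le d(\mu(p,q'),w').\]
\end{enumerate}
Here the intervals are those given by Lemma \ref{Lem:gap}.
\end{Lem}
\begin{proof}
Write $y=\xi(q)$ and $y'=\xi(q')$. If $z^-=z^+$, take $\mu(p,q)=z^+$.

Suppose that $z^-$ and $z^+$ are transverse. Let $\sigma_p$ be the conjugate of $\sigma$ which is central in their stabilizer, and take $\mu(p,q)=\sigma_py$. Property (1) holds because $\sigma_p$ fixes $z^\pm$. By (P1) and a limit argument, Lemma \ref{Lem:gap} remains true if both $z^-$ and $z^+$, in this order, are chosen at $p$. In particular $V(z^-,z^+)\subset\Gap(p)$ by (P4), and $(z^+,y,y',z^-)$ is positive. Applying $\sigma_p$ and reversing, we find that $(z^-,\sigma_py',\sigma_py,z^+)$ is positive, with its middle entries in $V(z^-,z^+)$. By Lemma \ref{Lem:glue}, the tuple
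\begin{equation}\label{Eq:six}
(z^-,\sigma_py',\sigma_py,z^+,w,w')
\end{equation}
is positive. This gives (2).

Suppose that $\F$ is a Shilov boundary. Then $U$ is abelian, so $\Omega_y$ is an affine space. Let $\mu=\mu(p,q)$ be the midpoint of $z^-$ and $z^+$ in it. Send $\xi(s)$ to infinity, for some $s\in(q',p)$, so that $\xi$ becomes an increasing map from $S^1\setminus\{s\}$ to the Jordan algebra. In the order of the cone, $z^-\le z^+<y<y'$. The map $v\mapsto(y-v)^{-1}$ belongs to $G$ and sends $y$ to infinity, so
\[(y-\mu)^{-1}=\tfrac12\big((y-z^-)^{-1}+(y-z^+)^{-1}\big).\]
Inversion reverses the order on the cone. Hence $z^-\le\mu\le z^+$, which gives $\mu\in\Gap(p)$, and $y-\mu\le2(y-z^+)$. So $\mu\to z^+$ as $y\to z^+$. The limit from the left is symmetric, and (1) follows.

If $z^-<z^+$, then $\mu=\sigma_py$. Indeed, in a chart where $y=\infty$ and $z^\pm$ is plus or minus the unit $e$, the involution $\sigma_p$ is $v\mapsto v^{-1}$, which sends $\infty$ to $0$. The argument for \eqref{Eq:six} then gives $\mu(p,q')<\mu(p,q)$. In general, replacing $z^-$ by $z^--\epsilon e$ and letting $\epsilon\to0$ gives $\mu(p,q')\le\mu(p,q)$. Thus
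\[\mu(p,q')<\mu(p,q)+\epsilon e<w<w'\]
for small $\epsilon>0$, and (2) follows.
\end{proof}

\begin{Thm}\label{Thm:dod}
Assume that $\Sigma$ is closed, or that each peripheral element has unipotent or $\Theta$-proximal image, or that $\F$ is the Shilov boundary of a tube type domain. Then there is a labeling such that, for every balanced thickening, $D\setminus\Th(\Lambda)$ is a fundamental domain for $X\setminus\Th(\Lambda)$. If $\Sigma$ is closed or all peripheral images are $\Theta$-proximal, then $D$ is disjoint from $\Th(\Lambda)$, so the fundamental domain is compact.
\end{Thm}
\begin{proof}
If $\gamma$ generates the stabilizer of a cusp $p$, then $\xi^\pm(p)$ are the limits of $\rho(\gamma)^n\xi(q)$ at the two ends of $\mathbb Z$, for any $q\neq p$. If $\rho(\gamma)$ is unipotent, this orbit is polynomial in a projective embedding of $\F$, so the limits agree. If $\rho(\gamma)$ is $\Theta$-proximal, Theorem \ref{Thm:PG} lets us choose $\xi(q)$ transverse to its attracting and repelling flags. These are then the two limits, and they are transverse. So Lemma \ref{Lem:mu} applies at every cusp.

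For a Schottky arc $I=(p,q)$, put $d_I=d(\xi(p),\xi(q))$ in the closed case, and $d_I=d(\mu(p,q),\mu(q,p))$ in the punctured case. Let $I\subsetneq J$. If the four endpoints are distinct, then $d_I<d_J$ by Lemma \ref{Lem:gap}. If the first endpoints agree, then $d_I\le d_J$ by Lemma \ref{Lem:mu}. If the second endpoints agree, apply this to $-J\subset-I$. So we have a labeling. By Proposition \ref{Prop:tile}, we have to show that $K=\Th(\Lambda)$.

If $t\in S^1$ is not a cusp, a ray from $\Pi$ to $t$ crosses infinitely many geodesics of the tiling. So $t\in I$ for infinitely many $I\in\cI(\Pi)$, and $\Th(\xi(t))\subset\cH_I$ for these by (H3). Such flags $\xi(t)$ are dense in $\Lambda$, and $K$ is closed. Hence $\Th(\Lambda)\subset K$.

Conversely, let $x\in K$. Then $x=\lim x_n$ with $x_n\in\cH_{J_n}$ and distinct $J_n\in\cI(\Pi)$. By local finiteness of the tiling, we may assume that the arcs $J_n$ converge to a point $t$.

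Suppose that $t$ is not a cusp. For each arc $(s,s')\ni t$ we have $d_{J_n}<d(\xi(s),\xi(s'))$ for large $n$, so $x\in\overline{\cH(d(\xi(s),\xi(s')))}$. These intervals shrink to $\xi(t)$ as $s,s'\to t$. By (H4), $x\in\Th(\xi(t))$.

Suppose that $t=p$ is a cusp. Only finitely many $J_n$ contain $p$, since their geodesics separate $\Pi$ from a fixed tile with vertex $p$. So we may assume that all $J_n$ lie on one side of $p$, say the right. For each Schottky arc $(p,q)$ and each $q'$ slightly beyond $q$, we have, for large $n$,
\[\cH_{J_n}\subset\cH_{(p,q)}\subset\cH\big(d(\mu(p,q),\xi(q'))\big).\]
As $q,q'\to p$, the last intervals shrink to $\xi^+(p)$ by Lemma \ref{Lem:mu}. By (H4), $x\in\Th(\xi^+(p))$. This proves $K=\Th(\Lambda)$.

For the last assertion, it suffices by (H3) to check that the diamonds of the $d_{I_i}$ cover $\Lambda$. For $t\in I_i$, the diamond of $d_{I_i}$ contains $\Gap(t)$. Any other $t$ is an ideal vertex $p$ of $\Pi$. If $I_i=(p,q)$, then the diamond of $d_{I_i}$ contains $\xi^+(p)$ by \eqref{Eq:six}. The flag $\xi^-(p)$ is handled symmetrically.
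\end{proof}

When $\rho$ is Anosov, $\Lambda$ is its limit set and $X\setminus\Th(\Lambda)$ is the domain of \cite{KLP}. Maximal representations into groups of tube type are positive \cite{BIW}, so Example \ref{Ex:Sp} gives the following.

\begin{Cor}
Let $\rho:\Gamma\to\Sp$ be any maximal representation. The complement in $\RP{2n-1}$ of the projectivized Lagrangians of $\Lambda$ has a fundamental domain bounded by $m$ quadrics.
\end{Cor}

We finish by showing that the hypothesis of Theorem \ref{Thm:dod} cannot be removed. Use the setting of Example \ref{Ex:SL3}. The coordinates of \cite{FG} provide positive representations of the once punctured torus whose peripheral holonomy, in a basis $e_1,e_2,e_3$, is
\[g=\rho(\gamma)=\begin{pmatrix}\lambda&1&0\\0&\lambda&0\\0&0&\lambda^{-2}\end{pmatrix},\qquad\lambda>1.\]

\begin{Prop}
For such a representation, no labeling satisfies $K=\Th(\Lambda)$.
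\end{Prop}
\begin{proof}
Put $z_+=(e_1,e_1e_2)$ and $z_-=(e_3,e_1e_3)$. As $n\to+\infty$, the maps $g^{\pm n}$ contract $\Omega_{z_\mp}$ to $z_\pm$. By Theorem \ref{Thm:PG}, these two flags are the one-sided limits of $\xi$ at the cusp fixed by $\gamma$. So $\xi$ jumps at every cusp, and $\Lambda$ is compact and totally disconnected. Distinct flags of $\Lambda$ have distinct points and distinct lines. Hence the projections $\Lambda_1$ and $\Lambda_2$ of $\Lambda$ to the plane and the dual plane are also totally disconnected.

Suppose that $K=\Th(\Lambda)$. Choose a Schottky arc $I$ ending at the cusp with $\gamma I\subset I$, and let $V$ be the diamond of $d_I$. The sets $g^n\overline V$ decrease to a connected compact set $C$, and $\Th(C)\subset K$ by (H3). Let $(v,\ell)\in C$. Some line $\ell'$ through $v$ is not in $\Lambda_2$. Since $(v,\ell')\in\Th(\Lambda)$, we get $v\in\Lambda_1$. Dually $\ell\in\Lambda_2$. So $C$ is a single point, which must be $z_+$ because $V$ is open. In the same way, the sets $g^{-n}\overline{V^*}$ decrease to $z_-$.

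The points of the flags in $V$ fill an open triangle $\Delta$. By the description in Example \ref{Ex:SL3}, its vertices are points of flags in $\overline{V^*}$, and the lines extending its sides are lines of flags in $\overline V$. Moreover, the line of a flag in $\overline{V^*}$ misses $\Delta$.

The flags whose point lies on $e_1e_2$ form a closed $g$-invariant set not containing $z_-$. This set is therefore disjoint from $\overline{V^*}$, so $e_1$ is not a vertex of $\Delta$. Likewise, the flags whose line contains $e_3$ form a closed invariant set not containing $z_+$. This set is disjoint from $\overline V$, so no line extending a side of $\Delta$ contains $e_3$.

On the other hand, $e_1\in\overline\Delta$ since $z_+\in\overline V$, and the line $e_1e_3$ misses $\Delta$ since $z_-\in\overline{V^*}$. As $e_1$ is not a vertex, this line extends a side of $\Delta$. It contains $e_3$, a contradiction.
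\end{proof}

\end{document}
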